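# Fast exact simulation of Wishart processes and positive schemes of any order for affine diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider affine diffusions on $d\times d$ positive semidefinite matrices, with no restriction on the parameters. Ahdida and Alfonsi [*Ann. Appl. Probab.* **23** (2013) 1025–1073] sampled Wishart laws exactly in $O(d^4)$ operations. For general affine diffusions they built a second-order scheme, whose convergence rate rested on an open regularity question. We sample Wishart laws at the cost of a matrix product, and we settle the regularity question. We then construct, for every $\nu$, a scheme of weak order $\nu$ that stays in the cone and uses no signed weights. Each step requires on average two Wishart draws and one evaluation of the drift flow. The steps are correlated within blocks of length $O(d^2)$, and this length is optimal among splitting formulas that do not depend on the drift.

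## Introduction

Let $d\ge2$ and let $W$ be a $d\times d$ matrix of independent Brownian motions. We study the simulation of the diffusion

$$dX_t=(\bar\alpha+B(X_t))\,dt+\sqrt{X_t}\,dW_t\,a+a^T dW_t^T\sqrt{X_t},\qquad X_0=x,\tag{1}$$

on the cone $\mathcal S_d^+$ of positive semidefinite matrices. Here $a$ is a real square matrix and $B$ is a linear map on symmetric matrices. We always assume that the parameters are *admissible*:

$$\delta:=\bar\alpha-(d-1)a^Ta\in\mathcal S_d^+,\qquad y^TB(zz^T)y\ge0\quad\text{for all }y,z\in\mathbb R^d\text{ with }y^Tz=0.\tag{2}$$

Under (2), equation (1) has a unique weak solution in $\mathcal S_d^+$ (Cuchiero et al. [9]). The Wishart processes of Bru [5] are the case $\bar\alpha=\alpha a^Ta$, $\alpha\ge d-1$, $B(x)=bx+xb^T$.

The closest earlier work is that of Ahdida and Alfonsi [1]. They sample any Wishart law in $O(d^4)$ operations, reach $O(d^3)$ when $\alpha\ge2d-1$, and ask whether $O(d^3)$ is always possible. They give a third-order scheme for Wishart processes when $a$ is invertible or $b$ commutes with $a^Ta$. For (1) in general they give a scheme of *potential* order two, meaning that its one-step error has the right size. To deduce a convergence rate, one needs bounds on the derivatives of $\mathbb E[f(X_t)]$ with respect to $x$. They prove these bounds for Wishart processes and leave the general case open.

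To our knowledge these questions have remained open. Gabrielli [11] treats the regularity problem on $\mathbb R_+^m\times\mathbb R^n$ by means of infinite divisibility, which fails on $\mathcal S_d^+$. Splitting methods with nonnegative time steps and weights cannot exceed order two (Sheng [17], Suzuki [19]). One way around this barrier uses complex time steps [7, 12]; Dörsek and Hansen [10] apply it to a square-root model through a PDE solver. Another uses signed combinations of schemes on random grids, as in Alfonsi and Bally [3] and, for the Cox–Ingersoll–Ross process, Alfonsi and Lombardo [4]. Neither produces a random variable whose law approximates that of $X_T$.

We prove the following results for all admissible parameters.

- Wishart laws can be sampled exactly in $O(d^\omega)$ operations, where $\omega\le3$ is an exponent for matrix multiplication (Theorem 4).
- The derivative bounds conjectured in [1] hold for every affine diffusion (Theorem 8).
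- For every $\nu$, there is an $\mathcal S_d^+$-valued scheme on the regular grid with $N$ steps such that
$$|\mathbb E f(\hat X_N)-\mathbb E f(X_T)|\le C/N^\nu$$
for smooth $f$ with derivatives of polynomial growth. A step costs $O(d^\omega)$ operations on average, plus one evaluation of the drift flow (Theorem 12).

The last result is the main one. We show that the Wishart kernel at a suitable complex time is dominated by the real one. This lets us write the real kernel as the average of two different Markov kernels, both easy to sample. Choosing between them with correlated signs cancels the splitting error to any order.

Section 1 collects properties of affine diffusions. Section 2 contains the exact sampler and the two kernels. Section 3 deals with the schemes and their weak error. Section 4 bounds from below the number of steps over which the signs must be correlated. The longer proofs are in the appendices.

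### Notation

- We write $\langle u,x\rangle=\operatorname{Tr}(ux)$, also for complex matrices. The Frobenius norm is $|\cdot|$ and the semidefinite order is $\preceq$.
- We set $q=a^Ta$ and $\Theta(x)=1+\operatorname{Tr}x$. On $\mathcal S_d^+$, $\Theta$ is comparable to $1+|x|$.
- $\mathcal C$ is the space of smooth functions on the open cone all of whose derivatives extend continuously to $\mathcal S_d^+$ and grow polynomially. A subset of $\mathcal C$ is *bounded* if, for each multi-index $\beta$, one bound $|\partial^\beta f|\le C_\beta\Theta^{p_\beta}$ holds for all its elements.
- We fix $\omega\in(2,3]$ such that $d\times d$ matrices can be multiplied in $O(d^\omega)$ operations. As in [1], operations on real numbers are exact.

## 1. Some preliminaries on affine diffusions

### 1.1. The generator

Let $D$ be the gradient for $\langle\cdot,\cdot\rangle$. By [1, Proposition 3], the generator of (1) is $L=A+V$, with

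$$A=(d-1)\operatorname{Tr}(qD)+2\operatorname{Tr}(xDqD),\qquad V=\operatorname{Tr}\big([\delta+B(x)]D\big).$$

We denote by $P_t$, $Q_t$ and $\Phi_t$ the semigroups of $L$, $A$ and $V$. Each belongs to an admissible affine diffusion. The second is Wishart with $\alpha=d-1$ and $b=0$. The third is $\Phi_tf=f\circ\varphi_t$, where the affine map

$$\varphi_t(x)=e^{tB}x+\int_0^te^{sB}\delta\,ds$$

preserves $\mathcal S_d^+$. Since $|L\Theta^p|\le C_p\Theta^p$, Itô's formula gives

$$P_t\Theta^p\le e^{C_pt}\Theta^p,\qquad P_tf=f+\int_0^tP_sLf\,ds\quad(f\in\mathcal C).\tag{3}$$

For the second identity, apply the formula to $f(\cdot+\varepsilon I_d)$ and let $\varepsilon\to0$. The same relations hold for $(Q_t,A)$ and $(\Phi_t,V)$.

### 1.2. Wishart laws

For $y,\Sigma\in\mathcal S_d^+$, we write $X\sim\mathcal W_d(y,\alpha,\Sigma)$ if

$$\mathbb E\,e^{-\langle v,X\rangle}=\det(I_d+2\Sigma v)^{-\alpha/2}\exp\big(-\langle v(I_d+2\Sigma v)^{-1},y\rangle\big),\qquad v\in\mathcal S_d^+.\tag{4}$$

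By [1, Proposition 4], a Wishart process has law $\mathcal W_d(m_txm_t^T,\alpha,q_t)$ at time $t$, where $m_t=e^{tb}$ and $q_t=\int_0^te^{sb}q\,e^{sb^T}ds$. The following rules are classical.

**Lemma 1.** *Let $X\sim\mathcal W_d(y,\alpha,\Sigma)$.*

1. *For any $d\times d$ matrix $\theta$, $\theta X\theta^T\sim\mathcal W_d(\theta y\theta^T,\alpha,\theta\Sigma\theta^T)$.*
2. *If $X'\sim\mathcal W_d(y',\alpha',\Sigma)$ is independent of $X$, then $X+X'\sim\mathcal W_d(y+y',\alpha+\alpha',\Sigma)$.*
3. *If $X'\sim\mathcal W_d(X,\alpha,\Sigma')$ conditionally on $X$, then $X'\sim\mathcal W_d(y,\alpha,\Sigma+\Sigma')$.*
4. *If $Y$ has $m$ independent Gaussian rows with covariance $\Sigma$, and $\mathbb EY=\mu$, then $Y^TY\sim\mathcal W_d(\mu^T\mu,m,\Sigma)$.*

*Proof.* The first two rules are read off (4), and the last is a Gaussian integral. For the third, put $v'=v(I_d+2\Sigma'v)^{-1}$ and use $(I_d+2\Sigma v')(I_d+2\Sigma'v)=I_d+2(\Sigma+\Sigma')v$. ∎

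### 1.3. The Fourier–Laplace transform

Let $B^*$ be the adjoint of $B$. For a complex symmetric matrix $u$, consider the Riccati system

$$\partial_t\psi=2\psi q\psi+B^*(\psi),\quad\psi(0,u)=u,\qquad\phi(t,u)=\int_0^t\langle\bar\alpha,\psi(s,u)\rangle\,ds.\tag{5}$$

**Proposition 2.** *Let $T>0$. There are $\rho,C>0$ with the following property. Whenever $\operatorname{Re}u\preceq\rho I_d$, the solution of (5) exists on $[0,T]$, and*

$$|\psi(t,u)|\le C(1+|u|^2),\qquad\mathbb E\,e^{\langle u,X_t\rangle}=e^{\phi(t,u)+\langle\psi(t,u),x\rangle}.$$

*Moreover, $\mathbb E\,e^{r\operatorname{Tr}X_t}\le e^{Cr\Theta(x)}$ for $0\le r\le\rho$ and $t\le T$.*

The proof is in Appendix B. Mayerhofer [15] established the transform formula at complex arguments, jumps included, when $q$ is invertible or zero. Here $q$ may have any rank, and the growth bound is what we need in Section 3.

## 2. Exact simulation of Wishart processes

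### 2.1. Moving a block of coordinates

The sampler of [1] moves one coordinate at a time and factorizes a matrix before each move. We use a block version of its Theorem 9.

**Lemma 3.** *Let $d=m+k$ and $\alpha\ge d-1$. Write $x=U^TU$ with $U=\begin{pmatrix}c&u\\0&\varrho\end{pmatrix}$, where $c$ is $m\times m$. Let $w$ be an $m\times k$ matrix of independent $\mathcal N(0,t)$ variables, and let $S\sim\mathcal W_k(\varrho^T\varrho,\alpha-m,tI_k)$ be independent of $w$. Then*

$$(c,\;u+w)^T(c,\;u+w)+\operatorname{diag}(0,S)\sim\mathcal W_d\big(x,\alpha,\,t\operatorname{diag}(0,I_k)\big).$$

*Proof.* The law of $S$ exists because $\alpha-m\ge k-1$. Put $\Sigma=t\operatorname{diag}(0,I_k)$. By Lemma 1(4), the first term has law $\mathcal W_d((c,u)^T(c,u),m,\Sigma)$.

The matrix $I_d+2\Sigma v$ is block triangular with determinant $\det(I_k+2tv_{22})$. The lower right block of $v(I_d+2\Sigma v)^{-1}$ is $v_{22}(I_k+2tv_{22})^{-1}$. Hence the second term has law $\mathcal W_d(\operatorname{diag}(0,\varrho^T\varrho),\alpha-m,\Sigma)$. Lemma 1(2) concludes. ∎

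### 2.2. The recursive sampler

**Algorithm 1** (sampling $\mathcal W_d(x,\alpha,tI_d)$).

1. If $d=1$, return a squared Bessel variable of dimension $\alpha$ at time $t$, started from $x$.
2. Otherwise, apply Lemma 3 to the last $\lfloor d/2\rfloor$ coordinates, drawing $S$ by a recursive call.
3. Starting from the result, do the same for the other $\lceil d/2\rceil$ coordinates, after permuting them to the end. Undo the permutation.

**Theorem 4.** *For all $y,\Sigma\in\mathcal S_d^+$ and $\alpha\ge d-1$, the law $\mathcal W_d(y,\alpha,\Sigma)$ can be sampled exactly in $O(d^\omega)$ operations. The sampler uses at most $d(d-1)$ Gaussian variables and at most $d$ squared Bessel variables, all of dimension $\alpha-d+1$. In particular, this applies to any Wishart process at time $t$, once $m_t$ and $q_t$ are known.*

*Proof.* Algorithm 1 is correct by Lemma 3 and Lemma 1(1), (3). The difference between the degree and the matrix size is the same in every recursive call, so the scalar calls have dimension $\alpha-d+1\ge0$.

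By Lemma 15 in Appendix A, the factorizations cost $O(d^\omega)$, even for singular matrices. The total cost therefore satisfies
$$\mathsf c(d)=\mathsf c(\lfloor d/2\rfloor)+\mathsf c(\lceil d/2\rceil)+O(d^\omega),$$
so $\mathsf c(d)=O(d^\omega)$. The number of Gaussian variables satisfies $\mathsf g(m+k)=2mk+\mathsf g(m)+\mathsf g(k)$ and $\mathsf g(1)=0$, so $\mathsf g(d)=d(d-1)$.

For general $\Sigma$ of rank $r$, Lemma 15 gives an invertible $\theta$ with $\Sigma=t\,\theta\operatorname{diag}(0,I_r)\theta^T$, for any chosen $t>0$. Lemma 1(1) reduces the problem to $t\operatorname{diag}(0,I_r)$. This case is trivial if $r=0$. Otherwise we use Lemma 3 once, with Algorithm 1 in dimension $r$. This takes $r(d-1)$ Gaussian variables. ∎

**Remark 5.** A sampler that accepts all parameters can multiply matrices. Indeed, take $a=0$, $t=1$, $b=\begin{pmatrix}0&y\\0&0\end{pmatrix}$ and $x=\operatorname{diag}(0,z)$. The output then contains the block $yz$, and any matrix is a block of some $z\succeq0$ of twice its size. In this sense the cost in Theorem 4 is optimal.

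### 2.3. Complex time and two tilted kernels

We now apply the sampler to $Q_t(x,\cdot)=\mathcal W_d(x,d-1,tq)$. The matrix $\theta$ is then independent of $t$, and the scalar variables have dimension zero. We draw them in a particular way.

**Lemma 6.** *Let $S_t$ be a squared Bessel process of dimension $0$ started from $s\ge0$. For $w\in\mathbb R^2$, put*
$$y(w)=|(\sqrt s,0)+w|^2,\qquad\beta(w)=\frac{s\,w_2^2}{y(w)|w|^2}.$$
*Then $0\le\beta\le1$ almost everywhere, and*

$$\mathbb Ef(S_t)=e^{-s/2t}f(0)+\int_{\mathbb R^2}f(y(w))\,\beta(w)\,\frac{|w|^2e^{-|w|^2/2t}}{2\pi t^2}\,dw.\tag{6}$$

*Proof.* The number $\sqrt s\,|w_2|$ is the area of the parallelogram spanned by $(\sqrt s,0)+w$ and $w$. Hence $\beta\le1$.

The law of $S_t$ has an atom $e^{-s/2t}$ at $0$ and the density $\frac1{2t}\sqrt{s/y}\,e^{-(s+y)/2t}I_1(\sqrt{sy}/t)$ on $(0,\infty)$, where $I_1$ is the modified Bessel function [16, Chapter XI]. Since $I_1(z)=\frac z\pi\int_0^\pi e^{z\cos\vartheta}\sin^2\vartheta\,d\vartheta$, this density equals

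$$\frac s{2\pi t^2}\int_0^\pi e^{-(s+y-2\sqrt{sy}\cos\vartheta)/2t}\sin^2\vartheta\,d\vartheta.$$

Substitute $(\sqrt s,0)+w=\sqrt y(\cos\vartheta,\sin\vartheta)$ with $\vartheta\in(-\pi,\pi)$. Then $dw=\frac12dy\,d\vartheta$ and $\sin^2\vartheta=w_2^2/y$, which gives (6). ∎

To sample (6), return $0$ with probability $e^{-s/2t}$. Otherwise, propose $w$ with uniform direction and $|w|^2/t\sim\chi^2_4$, and accept it with probability $\beta(w)$; repeat until acceptance. A proposal is accepted with probability $(1-e^{-s/2t})/2$. The expected number of proposals is thus at most two.

We attach a pair of numbers to each draw made by the sampler:

- $(1,w^2)$ to a Gaussian variable $w\sim\mathcal N(0,t)$;
- $(0,s)$ to a scalar call that returns $0$;
- $(4,|w|^2)$ to any other scalar call, where $w$ is the accepted proposal.

Let $(K,E)$ be the sum of these pairs, and let $X$ be the output. By Theorem 4, $K\le d(d+3)$. Set

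$$\gamma=\frac1{\sqrt{d(d+3)}},\qquad\zeta=\frac1{1-i\gamma},\qquad\Gamma=(1-i\gamma)^{K/2}e^{i\gamma E/2t}.$$

Then $|\Gamma|=(1+\gamma^2)^{K/4}\le e^{1/4}<2$.

**Algorithm 2** (the kernel $Q_t^\xi$, for $\xi=\pm1$). Run the sampler of $Q_t(x,\cdot)$. Accept its output with probability $\frac12+\frac\xi4\operatorname{Im}\Gamma$. Repeat until acceptance.

**Proposition 7.** *Each trial of Algorithm 2 succeeds with probability $1/2$. For $f\in\mathcal C$ and $\nu\ge0$,*

$$\Big|Q_t^\xi f-\sum_{k=0}^\nu\frac{t^k}{k!}\Big(1+\frac\xi2\operatorname{Im}\zeta^k\Big)A^kf\Big|\le2t^{\nu+1}\sup_{s\le t}Q_s|A^{\nu+1}f|.\tag{7}$$

*Proof.* Consider a draw with pair $(k,e)$. Given the previous draws, its law has density $t^{-k/2}e^{-e/2t}$ with respect to a measure that does not depend on $t$. The triple $(X,K,E)$ is a function of $x$ and the draws, and this function does not involve $t$ either. So there is a measure $\lambda_x$ on the space of draws such that

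$$Q_zf(x)=\int f(X)\,z^{-K/2}e^{-E/2z}\,d\lambda_x\qquad\text{for all }z>0.$$

For $f$ of polynomial growth, the integral converges absolutely for every $z>0$, by (3). Since $K$ is bounded and $E\ge0$, it defines a holomorphic function on $\operatorname{Re}z>0$. At $z=\zeta t$ we get

$$Q_{\zeta t}f(x)=\mathbb E[f(X)\Gamma],\qquad\text{hence}\qquad|Q_{\zeta t}f|\le2Q_t|f|.\tag{8}$$

The identities $Q_z1=1$ and $\partial_zQ_zf=Q_zAf$, for $f\in\mathcal C$, extend from real to complex $z$. The first gives $\mathbb E\operatorname{Im}\Gamma=0$. The acceptance probability is therefore $1/2$, and

$$Q_t^\xi f=Q_tf+\frac\xi2\operatorname{Im}Q_{\zeta t}f.$$

By (8), for $g\in\mathcal C$ we have $|Q_{\zeta t}g(x)-g(x)|\le2\,\mathbb E|g(X)-g(x)|$, which tends to $0$ with $t$. Taylor's formula thus applies at $t=0$ to $t\mapsto Q_tf(x)$ and to $t\mapsto Q_{\zeta t}f(x)$. Bounding the remainders with (8) and $|\zeta|\le1$ gives (7). ∎

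## 3. Discretization schemes of any order

### 3.1. Weak error analysis

The next result answers the question raised after Proposition 14 of [1].

**Theorem 8.** *Let the parameters be admissible, let $f\in\mathcal C$ and let $T>0$. Then $u(t,x)=P_tf(x)$ is $C^\infty$ on $[0,T]\times\mathcal S_d^+$ and solves $\partial_tu=Lu$. For all $j$ and $\beta$, there are $C$ and $p$ such that*

$$|\partial_t^j\partial_x^\beta u(t,x)|\le C\,\Theta(x)^p\qquad\text{on }[0,T]\times\mathcal S_d^+.$$

The proof is in Appendix C.1. Like the proof for Wishart processes in [1], it relies on Fourier inversion. Proposition 2 replaces the explicit formula used there.

The passage from local to global errors follows Talay and Tubaro [20] and Alfonsi [2]. Let $(K_h)_{0<h\le T}$ be Markov kernels on $\mathcal S_d^+$, and let $F_k$ be differential operators with polynomial coefficients. We say that $K_h$ has the *expansion* $\sum_kF_k$, with $F_k$ as its term of degree $k$, if the following two conditions hold.

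- **(a)** For every $p\in\mathbb N$, $K_h\Theta^p\le(1+C_ph)\Theta^p$.
- **(b)** For every $\nu$ and every bounded $\mathcal F\subset\mathcal C$, there are $C$ and $p$ such that $|K_hf-\sum_{k\le\nu}h^kF_kf|\le Ch^{\nu+1}\Theta^p$ for all $f\in\mathcal F$.

**Lemma 9.** *The kernels $P_{nh}$ (for fixed $n$), $\Phi_h$ and $Q_h^\xi$ have the expansions $e^{nL}$, $e^V$ and*

$$F_\xi(A):=e^A+\frac\xi2\operatorname{Im}e^{\zeta A}.$$

*Expansions multiply under composition of kernels and average under finite mixtures.*

*Proof.* For $P_{nh}$ and $\Phi_h$, iterate (3). For $Q_h^\xi$, use (7); condition (a) is the case $\nu=0$, $f=\Theta^p$.

For a composition $K_hK_h'$, expand $K_h'f$ by (b). The sets $F_k'\mathcal F$ are bounded, so (b) for $K_h$ applies to each term. Condition (a) controls the image of the remainder. The statement on mixtures is immediate. ∎

**Proposition 10.** *Consider finitely many families of kernels, each with an integer length $n\ge1$ and an expansion that agrees with $e^{nL}$ up to degree $\nu$. Let $h=T/N$, and let $K_1,\dots,K_m$ be kernels from these families whose lengths sum to $N$. For $f\in\mathcal C$ there are $C$ and $p$, independent of $N$, such that*

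$$|K_1\cdots K_mf-P_Tf|\le CN^{-\nu}\Theta^p.$$

*Proof.* Let $n_j$ be the length of $K_j$, and put $t_j=(n_1+\dots+n_j)h$. We have

$$K_1\cdots K_mf-P_Tf=\sum_{j=1}^mK_1\cdots K_{j-1}(K_j-P_{n_jh})P_{T-t_j}f.$$

By Theorem 8, the set $\{P_tf:t\le T\}$ is bounded in $\mathcal C$. Hence $|(K_j-P_{n_jh})P_{T-t_j}f|\le Ch^{\nu+1}\Theta^p$. By (a), $K_1\cdots K_{j-1}\Theta^p\le e^{C'T}\Theta^p$. There are at most $N$ terms. ∎

For example, the Strang scheme $\Phi_{h/2}Q_h\Phi_{h/2}$ converges with order two for all admissible parameters.

### 3.2. Splitting formulas with positive weights

In this subsection $A$ and $V$ are noncommuting letters, $\gamma\in(0,1]$ is arbitrary, and $\zeta=1/(1-i\gamma)$. For $\xi\in\{-1,1\}^n$, define the formal series

$$\Pi(\xi)=F_{\xi_1}(A/n)\,e^{V/n}\cdots F_{\xi_n}(A/n)\,e^{V/n}.$$

**Theorem 11.** *For every $\nu\ge1$ there is a constant $c_\nu$ with the following property. For all $\gamma\in(0,1]$ and $n\ge c_\nu/\gamma^2$, there are at most $2^\nu$ sequences $\xi^j\in\{-1,1\}^n$, and weights $p_j>0$ with sum $1$, such that*

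$$\sum_jp_j\,\Pi(\xi^j)=e^{A+V}\qquad\text{up to words of length greater than }\nu.\tag{9}$$

Here is the idea of the proof, which is given in Appendix C.2. With independent fair signs and after a rescaling, $\Pi(\xi)$ is close to the series of iterated Itô integrals of $(t,W_t)$, for a real Brownian motion $W$. The mean of that series is exactly $e^{A+V}$, and its fluctuations are nondegenerate in every direction that has to be corrected. So $e^{A+V}$ lies in the convex hull of the $\Pi(\xi)$.

The use of convexity comes from cubature on Wiener space (Lyons and Victoir [14]). As in Hayakawa and Tanaka [13], the weights can be found by random sampling and linear programming. The number of sequences to be sampled depends only on $\nu$; see the end of Appendix C.2.

### 3.3. The scheme for general affine diffusions

We return to $\gamma^{-2}=d(d+3)$ and set $n_0=\lceil c_\nu d(d+3)\rceil$.

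**Algorithm 3** (order $\nu$, with $N\ge n_0$ steps of size $h=T/N$).

1. Cut $\{1,\dots,N\}$ into consecutive blocks of length $n_0$, except the last, whose length lies in $[n_0,2n_0)$.
2. Independently for each block, of length $n$, choose the sequence $\xi^j$ of Theorem 11 with probability $p_j$. This defines signs $\xi_1,\dots,\xi_N$.
3. Set $\hat X_0=x$. For $k=1,\dots,N$, draw $Y_k$ from $Q_h^{\xi_k}(\hat X_{k-1},\cdot)$ by Algorithm 2, and set $\hat X_k=\varphi_h(Y_k)$.

The sequences and weights depend only on $\nu$, $d$ and $n$. They do not depend on the parameters of the diffusion.

**Theorem 12.** *Let $\nu\ge1$, $T>0$ and $x\in\mathcal S_d^+$, and let $(\bar\alpha,B,a)$ be any admissible parameters. Algorithm 3 takes its values in $\mathcal S_d^+$. For every $f\in\mathcal C$, there is $C$ such that*

$$|\mathbb Ef(\hat X_N)-\mathbb Ef(X_T)|\le\frac C{N^\nu}\qquad\text{for all }N\ge n_0.$$

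*Each step uses one evaluation of the affine map $\varphi_h$ and, on average, $O(d^\omega)$ other operations. The constant in this cost is independent of $\nu$ and of the parameters.*

*Proof.* The kernel of a block of length $n$ is
$$\sum_jp_j\,Q_h^{\xi_1^j}\Phi_h\cdots Q_h^{\xi_n^j}\Phi_h.$$
By Lemma 9, its expansion is the left side of (9) with the operators $nA$ and $nV$ substituted for the letters. It therefore agrees with $e^{nL}$ up to degree $\nu$. Only finitely many lengths occur, so Proposition 10 applies. The cost follows from Theorem 4, Lemma 6 and Proposition 7. ∎

The same bound holds at the end of every block, but we do not claim it inside a block. The map $\varphi_h$ is computed once. For a general dense $B$, evaluating it takes $O(d^4)$ operations, as does evaluating $B$ in the Euler scheme.

### 3.4. A simpler scheme when $B(x)=bx+xb^T$

For this drift and arbitrary $\bar\alpha$, no signs or blocks are needed. Let $(s_j,w_j)_{j\le m}$ be the Gauss–Legendre nodes and weights on $[0,1]$; the weights are positive. One step runs the Wishart process with parameters $(d-1,b,a)$ for a time $h$, and adds $hw_j\delta$ to it at each time $hs_j$.

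**Proposition 13.** *This scheme takes its values in $\mathcal S_d^+$, uses $m+1$ Wishart draws per step, and has weak error $O(N^{-2m})$ for every $f\in\mathcal C$.*

*Proof.* The step is a composition of affine semigroups, so it has an expansion, as in Lemma 9. In (5), $\psi$ does not depend on $\bar\alpha$ and $\phi$ is linear in $\bar\alpha$. So for $u\preceq0$, the ratio of the scheme's value to the exact value on the function $e^{\langle u,\cdot\rangle}$ is

$$\exp\Big(h\sum_jw_j\langle\delta,\psi(h-hs_j,u)\rangle-\int_0^h\langle\delta,\psi(s,u)\rangle\,ds\Big)=1+O(h^{2m+1}).$$

A differential operator that annihilates all these exponentials is zero. Hence the expansion agrees with $e^L$ up to degree $2m$, and Proposition 10 applies. ∎

## 4. The length of the blocks

Algorithm 3 uses blocks of length $O(d^2)$. We show that no splitting formula valid for every drift can do better, even if other Wishart-type kernels are allowed.

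Let $a=I_d$. Call a real series
$$F(A)=1+mA+\tfrac12(m^2+v)A^2+\cdots$$
a *Markov factor* if it is the expansion of some family of Markov kernels on $\mathcal S_d^+$. The series $e^{sA}$ and $F_\xi(sA)$, with $s\ge0$, are examples. A *formula with $n$ stages* is a finite convex combination of products

$$F^{(0)}(A)\,e^{s_1V}F^{(1)}(A)\cdots e^{s_nV}F^{(n)}(A),$$

where the $F^{(i)}$ are Markov factors and $s_i\ge0$. Both may vary from one product to another. The formula has order $\nu$ if, as a series in two noncommuting letters, it agrees with $e^{A+V}$ up to degree $\nu$.

**Theorem 14.** *A formula of order at least $3$ has $n\ge(d+1)(d-2)/28$ stages. Hence, for each $\nu\ge3$, the least number of stages needed for order $\nu$ is of exact order $d^2$.*

*Proof.* The upper bound is Theorem 11. For the lower bound, put $\Delta=d(d-1)$ and $\tau=\operatorname{Tr}x$. Then $A\tau=\Delta$ and $A\tau^2=(2\Delta+4)\tau$. If $K_h$ has the expansion $F(A)$, then

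$$K_h\tau(0)=hm\Delta+O(h^2),\qquad K_h\tau^2(0)=h^2(m^2+v)\Delta(\Delta+2)+O(h^3).$$

Positivity and Jensen's inequality give

$$m\ge0,\qquad v\ge-\frac{2m^2}{\Delta+2}.\tag{10}$$

Let $\mathbb E$ denote the average over the products. The coefficients of $V$ and $V^2$ show that $\sum s_i$ has mean $1$ and variance $0$. So it equals $1$ in every product.

Put $\sigma_i=s_1+\dots+s_i$, with $\sigma_0=0$. Let $(m_i,v_i)$ be the parameters of $F^{(i)}$, and set
$$M(s)=\sum_{\sigma_i\le s}m_i,\qquad v(s)=\sum_{\sigma_i\le s}v_i.$$
The coefficients of the words $AV$, $AV^2$ and $A^2V$ give

$$\mathbb E\int_0^1M\,ds=\frac12,\qquad\mathbb E\int_0^1(1-s)M\,ds=\frac16,\qquad\mathbb E\int_0^1(M^2+v)\,ds=\frac13.$$

With $e(s)=M(s)-s$, these three equations imply

$$I:=\mathbb E\int_0^1e^2\,ds=-\mathbb E\int_0^1v\,ds.\tag{11}$$

The function $e$ has slope $-1$ on intervals of lengths $s_1,\dots,s_n$. Therefore $I\ge\mathbb E\sum s_i^3/12\ge1/(12n^2)$.

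Next, $e|e|$ starts from $0$ and has derivative $-2|e|$ between jumps. At a jump of $e$ of size $m_i\ge0$, it increases by at least $m_i^2/2$. Hence

$$\sum_{\sigma_i\le s}m_i^2\le2e(s)^2+4\int_0^1|e|.$$

Integrating in $s$ and using (10) and (11), we get $(\Delta+2)I\le4I+8\sqrt I$. Thus $\Delta-2\le8/\sqrt I\le8\sqrt{12}\,n\le28n$. ∎

Identity (11) also explains the order barrier of [17, 19]. Factors $e^{sA}$ have $v=0$, so they cannot satisfy it. For $F_1$ and $F_{-1}$, the average of the two values of $v$ is $-(\operatorname{Im}\zeta)^2/4<0$.

## 5. Conclusion and prospects

Wishart laws can be sampled at the cost of a matrix product. Every affine diffusion on $\mathcal S_d^+$ can be approximated, at any weak order, by a scheme that stays in the cone and has the same cost per step, apart from the drift flow.

Several points remain open. We have not obtained an exact sampler for general $(\bar\alpha,B)$, and we have not treated jumps. Theorem 14 does not exclude shorter formulas designed for a particular drift; Proposition 13 is one example. Finally, we have not computed $c_\nu$ or run numerical experiments, so the step size at which Algorithm 3 overtakes the Strang scheme remains to be determined.

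## Appendix A. Triangular factorization of singular matrices

The following is a semidefinite variant of the recursive factorization of Bunch and Hopcroft [6].

**Lemma 15.** *For $x\in\mathcal S_d^+$, one can compute in $O(d^\omega)$ operations an upper triangular matrix $U$ with $x=U^TU$, in which every row with a zero diagonal entry is zero. If $e$ is the diagonal projection onto these rows, then $U+e$ is invertible and $x=(U+e)^T(I_d-e)(U+e)$.*

*Proof.* The last assertion follows from $(I_d-e)(U+e)=U$. For the first, the case $d=1$ is a square root. Otherwise, split $x$ into four blocks of nearly equal sizes. Factorize $x_{11}=c^Tc$ recursively, and let $e_1$ be the associated projection.

Since $x\succeq0$, the range of $x_{12}$ lies in that of $x_{11}$, so $x_{12}=c^Tu$ for some $u$. As $c^Te_1=0$, we may assume that $e_1u=0$. Then $(c+e_1)^Tu=x_{12}$, which determines $u$.

With $w=(c+e_1)^{-1}u$ we have $cw=u$. Therefore

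$$x_{22}-u^Tu=\begin{pmatrix}-w\\I\end{pmatrix}^Tx\begin{pmatrix}-w\\I\end{pmatrix}\succeq0.$$

Factorize this matrix recursively as $\varrho^T\varrho$, and take $U=\begin{pmatrix}c&u\\0&\varrho\end{pmatrix}$. Triangular matrices are inverted in $O(d^\omega)$ operations by block recursion. Apart from the two half-size calls, the cost is thus $O(d^\omega)$. ∎

## Appendix B. Proof of Proposition 2

*Exponential moments.* Choose $c>0$ such that the drift of $\Theta(X_s)$ and half the rate of its quadratic variation are both at most $c\,\Theta(X_s)$. For $0\le r\le1$, Itô's formula shows that $\exp(re^{-2cs}\Theta(X_s))$ is a nonnegative supermartingale. Put $\rho_1=e^{-2cT}$. For every stopping time $\tau\le T$,

$$\mathbb E\,e^{r\operatorname{Tr}X_\tau}\le e^{r\Theta(x)/\rho_1},\qquad0\le r\le\rho_1.\tag{12}$$

*Reduction.* The vector field in (5) is smooth and vanishes at $0$. So there is $C_0\ge1$ such that, for all small $\rho$, the real solution $\bar\psi$ started from $2\rho I_d$ exists on $[0,T]$ and satisfies $|\bar\psi|\le C_0\rho$. Fix such a $\rho$ with $2C_0\rho\le\rho_1$. The difference $\chi=\bar\psi-\psi$ solves

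$$\dot\chi=-2\chi q\chi+\mathcal B_t(\chi),\qquad\mathcal B_t(y)=B^*(y)+2(\bar\psi qy+yq\bar\psi).$$

The real linear maps $\mathcal B_t$ are bounded on $[0,T]$, independently of $u$. By (2), they satisfy

$$y^T\mathcal B_t(zz^T)y\ge0\qquad\text{whenever }y^Tz=0.\tag{13}$$

Write $\chi=R+iJ$, so that $R(0)\succeq\rho I_d$. We work on the maximal interval on which $\chi$ exists and $R$ is positive definite. There we set
$$\Lambda=R^{-1}J,\qquad M=R+JR^{-1}J.$$

*A differential inequality for $M$.* We have

$$\dot R=-2(RqR-JqJ)+\mathcal B_t(R),\qquad\dot J=-2(RqJ+JqR)+\mathcal B_t(J),$$

and $\dot M=\dot R+\dot J\Lambda+\Lambda^T\dot J-\Lambda^T\dot R\Lambda$. Using $R\Lambda=\Lambda^TR=J$, the terms containing $q$ add up to $-2MqM$.

Now diagonalize $R$ and $J$ simultaneously: $R=\sum_jz_jz_j^T$ and $J=\sum_j\lambda_jz_jz_j^T$, where $(z_j)$ is a basis of $\mathbb R^d$ and the $\lambda_j$ are real. Then $M=\sum_j(1+\lambda_j^2)z_jz_j^T$ and $z_j^T\Lambda=\lambda_jz_j^T$. It follows that

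$$\dot M=-2MqM+\mathcal B_t(M)-\sum_j(\lambda_jI_d-\Lambda)^T\,\mathcal B_t(z_jz_j^T)\,(\lambda_jI_d-\Lambda).$$

The range of $\lambda_jI_d-\Lambda$ is orthogonal to $z_j$. By (13), each term of the sum is positive semidefinite. (This is an infinitesimal form of Choi's inequality for positive maps [8].) Hence $\dot M\preceq\mathcal B_t(M)$. Taking traces and applying Gronwall's lemma gives

$$\operatorname{Tr}M(t)\le C\operatorname{Tr}M(0)\le C'(1+|u|^2).$$

The diagonal representation also shows that $|R|$ and $|J|$ are at most $\operatorname{Tr}M$.

*Global existence.* Write $R=\sum_j\mu_je_je_j^T$ in an orthonormal eigenbasis. By (13),

$$\operatorname{Tr}(R^{-1}\mathcal B_t(R))=\sum_{j,k}\frac{\mu_j}{\mu_k}\,e_k^T\mathcal B_t(e_je_j^T)e_k\ge\sum_je_j^T\mathcal B_t(e_je_j^T)e_j\ge-C.$$

Since $\operatorname{Tr}(R^{-1}JqJ)\ge0$, we get $\frac d{dt}\log\det R\ge-2\operatorname{Tr}(qR)-C$. Thus $\chi$ stays bounded and $R$ stays in a compact set of positive definite matrices. The maximal interval therefore contains $[0,T]$. We obtain the bound on $|\psi|$, together with $\operatorname{Re}\psi\preceq\bar\psi\preceq C_0\rho I_d$.

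*The transform formula.* By Itô's formula and (5), the process
$$s\mapsto\exp\big(\phi(t-s,u)+\langle\psi(t-s,u),X_s\rangle\big)$$
is a local martingale on $[0,t]$. Its squared modulus is at most a constant times $e^{\rho_1\operatorname{Tr}X_s}$. By (12), its values at stopping times are bounded in $L^2$. So it is a martingale, and the formula follows. ∎

## Appendix C. Proofs of Section 3

### C.1. Proof of Theorem 8

Fix $k\in\mathbb N$. Let $\ell=d(d+1)/2$ and choose an integer $\sigma>2k+\ell/2$. For $p$ large enough, $g=f\,\Theta^{-p}$ belongs to the Sobolev space $H^\sigma$ of the open cone.

The open cone is the region above the graph of a Lipschitz function, in the direction $I_d$. By Stein's extension theorem for such domains [18, Chapter VI], $g$ is the restriction of a function in $H^\sigma(\mathbb R^\ell)$. Hence

$$g(y)=\int e^{i\langle v,y\rangle}\hat g(v)\,dv\quad(y\in\mathcal S_d^+),\qquad\int(1+|v|^2)^k|\hat g(v)|\,dv<\infty,$$

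where $v$ ranges over real symmetric matrices.

Let $\rho$ be as in Proposition 2. For complex $w$ with $|w|<\rho$, set

$$G(w)=\exp\big(w+\phi(t,iv+wI_d)+\langle\psi(t,iv+wI_d),x\rangle\big)=\mathbb E\,e^{w\Theta(X_t)+i\langle v,X_t\rangle}.$$

The functions $\phi$ and $\psi$ are holomorphic in $w$ and continuous in $t$, since they solve (5). By Fubini's theorem,

$$P_tf(x)=\int\partial_w^pG(0)\,\hat g(v)\,dv.\tag{14}$$

Each derivative in $x$ multiplies $G$ by a linear form in $\psi$. On the circle $|w|=\rho/(2\Theta(x))$, Proposition 2 gives $|\psi|\le C(1+|v|^2)$ and $|G|\le\mathbb E\,e^{|w|\Theta(X_t)}\le C$. Cauchy's estimate on this circle yields

$$|\partial_x^\beta\partial_w^pG(0)|\le C(1+|v|^2)^k\,\Theta(x)^p\qquad\text{for }|\beta|\le k,\ t\le T.$$

We may therefore differentiate (14) under the integral sign. For $|\beta|\le k$, the derivative $\partial_x^\beta P_tf$ is continuous on $[0,T]\times\mathcal S_d^+$ and bounded by $C\Theta^p$. Since $k$ is arbitrary, this proves the claim for $j=0$.

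By (3), $\partial_t^jP_tf=P_tL^jf$. As $L^jf\in\mathcal C$, the general case follows. Finally, $P_tf\in\mathcal C$, so (3) gives
$$\partial_tP_tf=\lim_{h\downarrow0}\frac{P_hP_tf-P_tf}h=LP_tf.\qquad∎$$

### C.2. Proof of Theorem 11

*Step 1: a change of letters.* Put

$$c=\tfrac12\operatorname{Im}\zeta\in\big[\tfrac\gamma4,\tfrac14\big],\qquad\eta=\frac1{c\sqrt n},\qquad H=A+V,\qquad Z=\frac A{n\eta}.$$

Then $A/n=\eta Z$, $V/n=H/n-\eta Z$, and $1/n\le\eta\le4/(\gamma\sqrt n)$. The change of letters is linear and invertible, so it preserves degrees. It suffices to prove (9) when $\eta\le\eta_0$, for some $\eta_0\le1$ depending only on $\nu$.

In Steps 1–3 we work in the finite-dimensional algebra spanned by the words in $H$ and $Z$ of length at most $\nu$. All $O(\cdot)$ terms are uniform in $\gamma$ and $n$.

Sorting words by their number of letters $H$ gives
$$e^{\eta Z}e^{H/n-\eta Z}=1+\tfrac1n(H+O(\eta)).$$
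Since $|\zeta|\le1$, we have $|\operatorname{Im}\zeta^k|\le2kc$. Hence $\frac12\operatorname{Im}e^{\zeta\eta Z}=c\eta\,(Z+O(\eta))$, and $c\eta=n^{-1/2}$. Each factor of $\Pi(\xi)$ thus has the form

$$G_\xi:=F_\xi(A/n)\,e^{V/n}=1+\frac{H+O(\eta)}n+\xi\,\frac{Z+O(\eta)}{\sqrt n},\tag{15}$$

where the $O(\eta)$ terms do not depend on $\xi$.

*Step 2: convergence of moments.* Let $\xi_1,\dots,\xi_n$ be independent fair signs, and fix $p\in\{1,2,4\}$. In the $p$-th tensor power of the algebra, (15) gives

$$\mathbb E\,G_\xi^{\otimes p}=1+\frac{\mathcal L_p+O(\eta)}n,\qquad\mathcal L_p=\sum_jH_j+\sum_{j<k}Z_jZ_k,$$

where a subscript indicates the tensor factor. By independence, $\mathbb E\,\Pi(\xi)^{\otimes p}=e^{\mathcal L_p}+O(\eta)$.

Let $W$ be a real Brownian motion, and let $S$ solve $dS_t=S_t(H\,dt+Z\,dW_t)$ with $S_0=1$. Itô's formula gives $\mathbb E\,S_1^{\otimes p}=e^{\mathcal L_p}$. So the joint moments of order $p$ of the coefficients of $\Pi(\xi)$ differ by $O(\eta)$ from those of $S_1$.

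*Step 3: the words of length $\nu$.* Let $\pi(\xi)\in\mathbb R^{2^\nu-1}$ list the coefficients in $\Pi(\xi)$ of the words of length $\nu$ other than $H^\nu$. In $S_1$, the coefficient of $H^{m_0}ZH^{m_1}\cdots ZH^{m_k}$ is

$$\int_{0<s_1<\dots<s_k<1}\ \prod_{j=0}^k\frac{(s_{j+1}-s_j)^{m_j}}{m_j!}\,dW_{s_1}\cdots dW_{s_k},\qquad s_0=0,\ s_{k+1}=1.$$

For $k\ge1$ these variables are centered, and those with different $k$ are orthogonal. For fixed $k$, the integrands are multiples of distinct monomials, all of degree $\nu-k$, in the barycentric coordinates of the simplex. They are linearly independent, because a homogeneous polynomial that vanishes on the simplex is zero. The covariance matrix of these $2^\nu-1$ variables is therefore positive definite.

By Step 2, there is $\varepsilon\in(0,1)$ depending only on $\nu$ with the following property. For small $\eta$ and every unit vector $\lambda$, the variable $Y=\lambda\cdot\pi(\xi)$ satisfies

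$$\mathbb EY^2\ge\varepsilon,\qquad\mathbb EY^4\le1/\varepsilon,\qquad|\mathbb EY|\le\varepsilon^2/2.$$

Hölder's inequality gives $\mathbb E|Y|\ge\varepsilon^2$, so $\mathbb EY^+\ge\varepsilon^2/4$. By the Cauchy–Schwarz inequality,

$$\mathbb P(\lambda\cdot\pi(\xi)>0)\ge\frac{(\mathbb EY^+)^2}{\mathbb EY^2}\ge\frac{\varepsilon^5}{16}.\tag{16}$$

No hyperplane can then separate $0$ from the finite set $\{\pi(\xi)\}$, so $0$ lies in its convex hull. By Carathéodory's theorem, $\sum_jp_j\pi(\xi^j)=0$ for some convex combination of at most $2^\nu$ points.

Setting $Z=0$ turns every $\Pi(\xi)$ into $e^H$, so the coefficient of $H^\nu$ is always $1/\nu!$. Consequently the formal series
$$\mathcal E=\sum_jp_j\Pi(\xi^j)-e^H$$
has no term of degree $\nu$.

*Step 4: the shorter words.* Let $\partial$ be the derivation on formal series defined by $\partial A=0$ and $\partial V=1$. Then $\partial F_\xi(A/n)=0$ and $\partial e^{V/n}=\frac1ne^{V/n}$, so $\partial\Pi(\xi)=\Pi(\xi)$. Also $\partial e^H=e^H$. Hence $\partial\mathcal E=\mathcal E$.

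As $\partial$ lowers degrees by one, the homogeneous parts of $\mathcal E$ satisfy $\mathcal E_{k-1}=\partial\mathcal E_k$. From $\mathcal E_\nu=0$ we get $\mathcal E_k=0$ for all $k\le\nu$, which is (9). ∎

*Computing the weights.* Half-spaces of $\mathbb R^{2^\nu-1}$ form a Vapnik–Chervonenkis class. By (16) and the uniform law of large numbers for such classes, there is a sample size depending only on $\nu$ with the following property. With probability at least $1/2$, a sample of independent fair sign sequences of that size meets every set $\{\xi:\lambda\cdot\pi(\xi)>0\}$, $\lambda\ne0$. The origin then lies in the convex hull of the sampled vectors. The weights are a basic feasible solution of the linear program $\sum p_j\pi(\xi^j)=0$, $\sum p_j=1$, $p_j\ge0$.
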